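\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Oh}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\hit}{\mathsf{H}}
\newcommand{\nat}{\mathbb{N}_0}
\newcommand{\Pro}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}
\newcommand{\Ex}[1]{\operatorname{\mathbf{E}}\left[#1\right]}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Rm}{R_{\max}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vT}{\mathbf{T}}

\begin{document}

\title{The Critical Slack of Threshold Load Balancing in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In threshold load balancing, $m$ users occupy the $n$ nodes of a graph, and a user whose node is loaded above its threshold may jump to a random neighbor. If users decide independently, too many of them can leave at once. For the protocol of Hoefer and Sauerwald with a constant migration rate $\alpha$, it was therefore open whether general networks reach a balanced state in polynomial time. We show that the answer depends on the \emph{slack}, the sum of the thresholds minus $m$, and that the critical slack is $\alpha n/2$. From this value on, every connected graph is balanced in an expected number of rounds that is logarithmic in $m$ and polynomial in $n$. Below any fixed fraction of it, balancing takes exponentially many rounds on every graph of large minimum degree, provided that the thresholds are large and $m$ is subexponential in $n$. The methods extend to other migration rules. In particular, the worst-case stabilization time of the stochastic sandpile changes from polynomial to exponential at density $1/2$ on all graphs of growing minimum degree.
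\end{abstract}

\section{Introduction}

Many distributed systems have no authority that could assign tasks to resources. A wireless device, for example, notices that its channel is congested, but it cannot cheaply inspect other channels, and the channel cannot tell it to leave. Threshold protocols~\cite{FMSV,AFHS} are designed for this situation. A user compares the load of its resource with a threshold. If the load is too high, the user tosses a coin to decide whether to try another resource at random.

Hoefer and Sauerwald~\cite{HS} carried these protocols over to networks, where users move along the edges of a graph $G$. If each resource evicts exactly its surplus, they show that all users are satisfied after $\Oh{\hit(G)\log m}$ rounds in expectation, where $\hit(G)$ is the maximum hitting time. The user-controlled case is harder. Here the users of an overloaded resource leave independently, so that an $\alpha$-fraction of the surplus departs on average. Sometimes more than the surplus departs, and the additional migrants overload other resources. For constant $\alpha$, the analysis in~\cite{HS} stops when the total surplus is $\Oh{n\,\hit(G)}$. Exact balance is obtained there by taking $\alpha=n^{-5}$, which costs a factor $n^5$ in time and requires the users to know $n$.

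This leaves a basic question. Can uncoordinated users balance a network at a constant migration rate, or do they keep displacing each other? We show that both can happen, and we locate the transition. On graphs of large minimum degree, its location does not depend on the topology.

\paragraph{Contribution.}
Let $s=\sum_v T_v-m$ be the slack of the thresholds $T_v$, and fix $\alpha\in(0,1]$. Our main result on the user-controlled protocol of~\cite{HS} has two matching parts.
\begin{itemize}
\item If $s\ge \alpha n/2$, the protocol reaches a balanced state on every connected graph, from every start, in $\Oh{\hit(G)(\log m+n^2)}$ expected rounds. If $s/n$ exceeds $\alpha/2$ by a constant, the bound is $\Oh{\hit(G)(\log m+n)}$ (Theorem~\ref{thm:hit}). The second case includes all user-independent thresholds that are above average in the sense of~\cite{HS}.
\item Let $s\le(1-\gamma)\alpha n/2$, and let the degrees and thresholds exceed a constant that depends only on $\alpha$ and $\gamma$. Then a balanced state is reached within $t$ rounds with probability at most $3mt\,e^{-\alpha\gamma^2n/6}$ (Corollary~\ref{cor:lower}). This holds for a uniformly random start and for a start with all users on one resource. No expansion or regularity is assumed.
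\end{itemize}

Section~\ref{sec:upper} proves the first part. It uses a potential built from effective resistances, whose expected change under a move depends only on the load that the moving user leaves behind. This gives a convergence criterion for every protocol in which migrating users pick neighbors uniformly at random. One consequence is that, with a constant relative slack, a fixed migration probability balances every graph in a number of rounds independent of $m$. The same rule handles private, user-dependent thresholds with $\Oh{\hit(G)}$ moves per user. Protocols for private thresholds were asked for in~\cite{HS}.

Section~\ref{sec:lower} proves the second part. We count the ways in which the process could come to rest, instead of following it over time. The graph enters this count only through its degrees and its number of spanning trees.

Section~\ref{sec:unit} applies both methods to two well-known processes with threshold one. The dispersion process and the stochastic sandpile stabilize in polynomial time on every connected graph if $m\le n/2$. For the sandpile, the constant $1/2$ is sharp on every sequence of graphs whose minimum degree tends to infinity.

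\paragraph{Related Work.}
Ackermann et al.~\cite{AFHS} analyze threshold protocols on the complete graph. Berenbrink et al.~\cite{BFMMW} improve the resource-controlled bounds of~\cite{HS} and extend them to weighted tasks, but their user-controlled results are for the complete graph. Selfish protocols such as~\cite{BFGGHM} let a user inspect the target before moving, which our model forbids. The resource-controlled process also appears as parallel internal DLA~\cite{RSSS} and as the parking model~\cite{BP}. Its total surplus never grows, so it has no exponentially slow regime.

Cooper et al.~\cite{CMRRS} introduced the dispersion process and proved that on the complete graph it slows down from logarithmic to exponential time at $m\approx n/2$. The stochastic sandpile is a variant of Manna's model~\cite{Manna}. Its critical density on $\mathbb Z$ is at least $1/2$~\cite{PR} and less than $1$~\cite{HHRR}, and on $\mathbb Z^d$ it lies strictly between $0$ and $1$~\cite{ST,CFT}. The value $1/2$ was identified for the stationary state on the complete graph in~\cite{CF}. For the related activated random walk model, Junge, Kaufman and Meisel (preprint, 2025) found the limit of the critical density in high dimensions. Our sandpile results concern stabilization times on finite graphs. We know of no earlier result that locates such a transition on arbitrary graphs of large degree.

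Several of our tools are classical. The potential is a discrete form of the $H^{-1}$ energy used for nonlinear diffusion~\cite{Brezis}. The lower bound uses the stacks of Diaconis and Fulton~\cite{DF}, the least action principle~\cite{FLP}, and a count closely related to Wilson's cycle popping~\cite{Wilson}. Bounding the activity of a particle system by examining all ways in which it could stabilize is also the approach of~\cite{HJJ} for activated random walks on the line.

\section{Model}
\label{sec:model}

\paragraph{Definition and Potential.}
The $n\ge2$ resources are the nodes of a simple connected graph $G=(V,E)$, and there are $m\ge2$ users. The \emph{profile} $x$ lists the load $x_v$ of each resource. Unless stated otherwise, all users share an integer threshold $T_v\ge1$ for resource $v$, and we write $\vT=(T_v)_{v\in V}$. A user is \emph{dissatisfied} if the load of its resource exceeds its threshold. A state is \emph{balanced} if no user is dissatisfied, and $\tau$ is the number of rounds until this first happens. The \emph{surplus} of $v$ is $\Phi_v=\max\{x_v-T_v,0\}$, and $\Phi=\sum_v\Phi_v$. The \emph{slack} is $s=\sum_vT_v-m\ge0$.

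We call a protocol \emph{blind} if each round has the following form. First a set of users is selected, in any way that depends on the history and on fresh random choices. Then each selected user moves to a uniformly random neighbor, independently of everything else. We write $N_v$ for the number of users that leave $v$ in the round. Our main example is the \emph{proportional protocol} with rate $\alpha\in(0,1]$, in which every user on $v$ leaves independently with probability $\alpha\Phi_v/x_v$. This is the user-controlled protocol of~\cite{HS}.\footnote{The description in~\cite{HS} has $T_v$ in the denominator. We follow the analysis there, which uses $x_v$ and thus always gives a probability.}

Let $R(v,w)$ be the effective resistance between $v$ and $w$ when every edge has unit resistance. A \emph{reference} is a vector $\rho\in\mathbb R^V$ with $\sum_v\rho_v=m-1$. It defines the potential
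\[
\Psi_\rho(x)=-\frac12\sum_{v,w\in V}(x_v-\rho_v)(x_w-\rho_w)\,R(v,w).
\]
The total $m-1$ is chosen so that $x-\rho$ sums to zero once a moving user has been taken out.

\paragraph{Random Walks.}
Let $d(v)$ be the degree of $v$, and let $\delta$, $d$ and $\Delta$ be the minimum, average and maximum degree. The simple random walk has transition matrix $P$, stationary distribution $\pi_v=d(v)/(2|E|)$, maximum hitting time $\hit(G)$ and spectral gap $\mu=1-\lambda_2(P)$. Let $L$ be the Laplacian, $L^+$ its pseudoinverse, and
\[
\En(f)=\langle f,Lf\rangle=\sum_{\{v,w\}\in E}(f_v-f_w)^2 .
\]
We use the following standard facts; see~\cite{LP}. The resistance is a metric and satisfies $R(v,w)=L^+_{vv}+L^+_{ww}-2L^+_{vw}$. With $\Rm=\max_{v,w}R(v,w)$, the commute time identity and Foster's theorem give
\begin{equation}\label{eq:res}
|E|\,\Rm\le\hit(G),\qquad \sum_{\{v,w\}\in E}R(v,w)=n-1 .
\end{equation}
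The Poincar\'e inequality $\sum_vd(v)(f_v-\langle\pi,f\rangle)^2\le\En(f)/\mu$ implies
\begin{equation}\label{eq:poincare}
\Rm\le\frac2{\delta\mu},\qquad\text{and}\qquad \sum_vd(v)f_v^2\le\frac{\En(f)}{\mu\,\pi(S)}\quad\text{if $f$ vanishes on $S\ne\emptyset$.}
\end{equation}

Our lower bounds involve the number $\mathsf{ST}(G)$ of spanning trees, through
\[
\kappa(G)=\frac1n\ln\frac{\prod_vd(v)}{\mathsf{ST}(G)} .
\]
\begin{lem}[Kostochka~\cite{Kostochka}]\label{lem:kostochka}
Every simple connected graph with $\delta\ge2$ has $\kappa(G)=\Oh{(\ln\delta)^2/\delta}$.
\end{lem}
For two-dimensional square tori, $\kappa(G)$ tends to $\ln4-4\mathsf C/\pi<0.2201$, where $\mathsf C$ is Catalan's constant~\cite{Lyons}.

\section{Migration with Enough Slack}
\label{sec:upper}

We begin with a criterion for all blind protocols. If $N_v$ users leave $v$ one after another, they leave behind the loads $x_v-1,\dots,x_v-N_v$. We say that a protocol has \emph{capacities} $c_v\ge0$ if the load left behind is at least $c_v$ on average. Formally, for every resource $v$, every round and every history,
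\begin{equation}\label{eq:capacity}
\Ex{N_v\left(x_v-\frac{N_v+1}2-c_v\right)}\ge0 .
\end{equation}
This condition does not involve the graph.

\begin{thm}\label{thm:capacity}
Suppose that a blind protocol has capacities $c_v$ with $\sigma=\sum_vc_v-m+1>0$. On every connected graph and from every start, the expected total number of moves is at most
\[
\frac{16\,m^2\,\hit(G)}{\min\{\sigma,m\}} .
\]
\end{thm}

All upper bounds in this paper come from the next lemma.

\begin{lem}\label{lem:drift}
Let $\rho$ be a reference.
\begin{enumerate}
\item[(a)] If a round of a blind protocol leads from $x$ to $x'$, then
\[
\Ex{\Psi_\rho(x')-\Psi_\rho(x)}\le-\sum_v\frac2{d(v)}\Ex{N_v\left(x_v-\frac{N_v+1}2-\rho_v\right)} .
\]
\item[(b)] For every profile $x$ and node $w$ there is an $f$ with $x-\rho=\one_w+Lf$. For any such $f$,
\[
-\frac{n\Rm}4\le\Psi_\rho(x)\le2\En(f)+\frac{n\Rm}4 .
\]
\end{enumerate}
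\end{lem}

\begin{proof}
The vector $x-\rho-\one_w$ sums to zero, so it equals $Lf$ for some $f$. Expanding the potential and expressing $R$ through $L^+$ gives
\begin{equation}\label{eq:expand}
\Psi_\rho(x)=\En(f)-\langle Lf,R(w,\cdot)\rangle=C(f)+2f_w ,
\end{equation}
where $C(f)$ does not depend on $w$. The triangle inequality and~\eqref{eq:res} give $\En(R(w,\cdot))\le n\Rm$. By Cauchy--Schwarz,
\[
|\langle Lf,R(w,\cdot)\rangle|\le\sqrt{\En(f)\,n\Rm}\le\En(f)+n\Rm/4 ,
\]
which proves (b).

Now let a single user move from $v$ to a random neighbor $w$, and write $x-\rho=\one_v+Lf$. After the move this vector is $\one_w+Lf$, with the same $f$. By~\eqref{eq:expand}, the expected change of the potential is exactly
\begin{equation}\label{eq:single}
\frac2{d(v)}\sum_{w:\{v,w\}\in E}(f_w-f_v)=-\frac{2(Lf)_v}{d(v)}=-\frac2{d(v)}\,(x_v-1-\rho_v).
\end{equation}
For (a), condition on the selected users and carry out their moves one at a time in a fixed order. When the $j$-th user leaves $v$, the current load of $v$ is at least $x_v-j+1$, since arrivals only increase it. By~\eqref{eq:single}, this move contributes at most $-2(x_v-j-\rho_v)/d(v)$ in expectation. Summing over $j\le N_v$ and over $v$ proves (a).
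\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Let $\sigma'=\min\{\sigma,m\}$. Choose $y$ with $0\le y\le c$ and $\sum_vy_v=m-1+\sigma'$, and put $\rho=y-\sigma'\pi$. By Lemma~\ref{lem:drift}(a) and~\eqref{eq:capacity}, each round lowers the expected potential by at least $\sigma'/|E|$ times the expected number of moves in that round. Every profile has $\|x-\rho\|_1\le4m$, so $|\Psi_\rho|\le8m^2\Rm$ at all times. The expected number of moves is therefore at most $16m^2\Rm|E|/\sigma'$, and~\eqref{eq:res} completes the proof.
\end{proof}

Our first application allows private thresholds. User $i$ has an integer threshold $T_v^i$ for resource $v$, which nobody else needs to know.

\begin{cor}\label{cor:flat}
Let $0<\varepsilon\le1$ and $T_v^i\ge(1+\varepsilon)m/n$ for all $i$ and $v$. Suppose that every dissatisfied user leaves independently with probability $\varepsilon/2$. Then a balanced state is reached after at most $32m\,\hit(G)/\varepsilon$ moves in expectation. If the thresholds are user-independent, then $\Ex\tau\le64n\,\hit(G)/\varepsilon^2$.
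\end{cor}

\begin{proof}
Put $p=\varepsilon/2$ and $c_v=(1-p/2)\min_iT_v^i$. If $D\ge1$ users on $v$ are dissatisfied, then $x_v-1\ge\min_iT^i_v$ and $D\le x_v$. The left side of~\eqref{eq:capacity} is then
\[
pD\left(x_v-1-\frac{p(D-1)}2-c_v\right)\ge0 .
\]
Since $(1-\varepsilon/4)(1+\varepsilon)\ge1+\varepsilon/2$, Theorem~\ref{thm:capacity} applies with $\sigma\ge\varepsilon m/2$. A round that starts unbalanced has at least $p$ moves in expectation, so $\Ex\tau$ is finite. With user-independent thresholds, such a round has at least $pm/n$ moves in expectation.
\end{proof}

We turn to the proportional protocol. It has capacities $T_v-\alpha/2$, and it moves many users whenever the surplus is large. The next two theorems use both properties.

\begin{thm}\label{thm:hit}
Suppose that $\sigma=\min\{n,\ s+1-\alpha n/2\}$ is positive. On every connected graph and from every start, the proportional protocol satisfies
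\[
\Ex\tau=\Oh{\frac{\hit(G)}\alpha\left(\ln m+\frac{n^2}\sigma\right)} .
\]
\end{thm}

\begin{thm}\label{thm:gap}
Suppose that $T_v\ge(1+\varepsilon)m/n$ for all $v$, where $n/m\le\varepsilon\le1$. On every connected graph and from every start, the proportional protocol satisfies
\[
\Ex\tau=\Oh{\frac{d}{\alpha\,\varepsilon\,\delta\,\mu}\left(\ln m+\frac{n\Delta}\delta\right)} .
\]
\end{thm}

On regular expanders with constant $\alpha$ and $\varepsilon$, the second bound is $\Oh{\ln m+n}$. For both proofs we fix margins $g_v\ge0$ and put $b_v=T_v-\alpha/2-g_v$. Provided that $\sum_vb_v\ge m-1$, we define
\[
F(x)=\frac{n\Rm}4+\min\{\Psi_\rho(x):\rho\text{ is a reference with }\rho\le b\}.
\]
The minimum is over a nonempty compact set, and $F\ge0$ by Lemma~\ref{lem:drift}(b).

\begin{lem}\label{lem:prop}
If a round of the proportional protocol leads from $x$ to $x'$, then
\[
\Ex{F(x')-F(x)}\le-\alpha\sum_v\frac{\Phi_v(\Phi_v-1+2g_v)}{d(v)} .
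\]
\end{lem}

\begin{proof}
Let $\rho$ attain the minimum for $x$, so that $F(x')-F(x)\le\Psi_\rho(x')-\Psi_\rho(x)$. We have $\Ex{N_v}=\alpha\Phi_v$ and $\Ex{N_v(N_v-1)}\le\alpha^2\Phi_v^2$. If $\Phi_v\ge1$, then $x_v=T_v+\Phi_v$, and hence
\[
\Ex{N_v\left(x_v-\frac{N_v+1}2-\rho_v\right)}
\ge\alpha\Phi_v\left(x_v-1-b_v-\frac{\alpha\Phi_v}2\right)
=\alpha\Phi_v\left(\Big(1-\frac\alpha2\Big)(\Phi_v-1)+g_v\right).
\]
The claim follows from Lemma~\ref{lem:drift}(a) and $\alpha\le1$.
\end{proof}

We also need a routine drift estimate, which is proved in the Appendix.

\begin{lem}\label{lem:time}
Let $(F_t)$ be a nonnegative adapted process with deterministic $F_0$, let $\tau$ be a stopping time, and let $a,B>0$ and $0<\beta<1$. Suppose that before time $\tau$ the conditional expected decrease of $F_t$ is always at least $a$, and is at least $\beta F_t$ when $F_t>B$. Then
\[
\Ex\tau\le1+\frac{1+\ln\max\{1,F_0/B\}}\beta+\frac Ba .
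\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Take $g=\sigma\pi$, so that $\sum_vb_v\ge m-1$. By Lemma~\ref{lem:prop} and Cauchy--Schwarz, the expected decrease of $F$ is at least
\begin{equation}\label{eq:decrease}
\frac\alpha{|E|}\left(\frac{\max\{\Phi-n,0\}^2}2+\sigma\Phi\right).
\end{equation}
To bound $F(x)$, lower each $x_v$ to $\min\{x_v,b_v\}$, which removes at most $\Phi+3n/2$ units. Then adjust the total to $m-1$ while staying below $b$. This gives a reference $\rho\le b$ with $\|x-\rho\|_1\le2\Phi+3n+1$. Therefore
\[
F(x)\le\frac{n\Rm}4+\frac{\Rm}2(2\Phi+3n+1)^2\le2(\Phi+2n)^2\Rm .
\]
Let $B=32n^2\Rm$. If $F(x)>B$, then $\Phi>2n$ and $\Phi-n\ge(\Phi+2n)/4$, so~\eqref{eq:decrease} is at least $\alpha F(x)/(64\,\hit(G))$. In every unbalanced state,~\eqref{eq:decrease} is at least $\alpha\sigma/|E|$. Finally, $F\le m^2B$ always. Lemma~\ref{lem:time} and~\eqref{eq:res} give the theorem.
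\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $g_v=1/4$, so that $b_v\ge T_v-3/4\ge(1+\varepsilon/4)m/n$. By Lemma~\ref{lem:prop}, the expected decrease of $F$ is at least $\alpha Q/2$, where $Q=\sum_v\Phi_v^2/d(v)$.

Let $y$ be the profile $x$ with one user removed. Since $\sum_v(y_v-b_v)<0$, the function $\En(f)/2-\langle f,y-b\rangle$ has a minimizer $f$ among the nonnegative vectors. By the optimality conditions, the reference $\rho=y-Lf$ satisfies $\rho\le b$, with equality outside $S=\{v:f_v=0\}$. On $S$ we have $Lf\le0$ and thus $\rho\ge0$. It follows that $(n-|S|)(1+\varepsilon/4)m/n\le m$. Hence $|S|\ge\varepsilon n/5$ and $\pi(S)\ge\varepsilon\delta/(5d)$.

Put $\Lambda=5d/(\varepsilon\delta\mu)$. By Cauchy--Schwarz and~\eqref{eq:poincare},
\[
\En(f)=\langle f,y-b\rangle\le\sum_vf_v(\Phi_v+1)\le\sqrt{\Lambda\,\En(f)}\,\sqrt{2Q+2n/\delta} .
\]
Together with Lemma~\ref{lem:drift}(b) and~\eqref{eq:poincare}, this yields $F(x)\le4\Lambda Q+5\Lambda n/\delta$. Let $B=10\Lambda n/\delta$. If $F(x)>B$, then $Q\ge F(x)/(8\Lambda)$. In every unbalanced state, $Q\ge1/\Delta$. Again $F\le m^2B$, and we apply Lemma~\ref{lem:time} with $\beta=\alpha/(16\Lambda)$ and $a=\alpha/(2\Delta)$.
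\end{proof}

\section{Migration with Too Little Slack}
\label{sec:lower}

We now show that the slack $\alpha n/2$ is necessary. To see where this value comes from, consider a resource with a large threshold that receives users one at a time. Whenever it becomes overloaded, it loses a batch of users whose size is roughly $\Poi(\alpha)$ conditioned to be positive. After many arrivals, its number of free places has approximately the distribution
\[
\nu_k=\frac{\Pro{\Poi(\alpha)>k}}\alpha\quad(k\ge0),\qquad\text{with}\qquad
\hat\nu(z)=\sum_k\nu_kz^k=\frac{1-e^{-\alpha(1-z)}}{\alpha(1-z)} .
\]
The mean of $\nu$ is $\alpha/2$. A balanced state has only $s$ free places in total, which suggests that reaching one is a large deviation when $s/n<\alpha/2$. The rate of that deviation for independent resources is
\[
I_\alpha(\varepsilon)=\sup_{0<z<1}\big(\varepsilon\ln z-\ln\hat\nu(z)\big).
\]
The following theorem shows that the dependence between resources costs at most $\kappa(G)$ in this rate.

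\begin{thm}\label{thm:lower}
Let $0<\alpha\le1$, $0\le\varepsilon<\alpha/2$ and $I<I_\alpha(\varepsilon)$. There is a constant $T$ such that the following holds on every connected graph. Suppose that all thresholds are at least $T$, that $s\le\varepsilon n$, and that the users start at independent positions with an arbitrary common distribution. Then, for all $t\ge1$, the proportional protocol satisfies
\[
\Pro{\tau\le t}\le3mt\cdot e^{-(I-\kappa(G))\,n} .
\]
\end{thm}

\begin{cor}\label{cor:lower}
For all $0<\alpha\le1$ and $0<\gamma<1$ there is a constant $C$ with the following property. If all degrees and thresholds are at least $C$, if $s\le(1-\gamma)\alpha n/2$, and if the users start as in Theorem~\ref{thm:lower}, then
\[
\Pro{\tau\le t}\le3mt\cdot e^{-\alpha\gamma^2n/6} .
\]
\end{cor}

\begin{proof}
Take $\varepsilon=(1-\gamma)\alpha/2$ and $z=1-\gamma$. We have $(1-e^{-w})/w\le e^{-w/2+w^2/24}$ for $w>0$, and $\gamma+(1-\gamma)\ln(1-\gamma)\ge\gamma^2/2$. Thus $I_\alpha(\varepsilon)\ge\alpha\gamma^2/4-\alpha^2\gamma^2/24>\alpha\gamma^2/5$. By Lemma~\ref{lem:kostochka}, $\kappa(G)\le\alpha\gamma^2/30$ if $C$ is large.
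\end{proof}

The theorem also covers some sparse graphs. For example, $z=0.1$ gives $I_1(0.05)>0.3$. So the bound is exponentially small on large two-dimensional tori when $\alpha=1$ and $s\le0.05n$.

For the proof, give every resource $v$ an infinite \emph{stack} of independent, uniformly random neighbors. The $j$-th user to leave $v$ goes to the $j$-th entry. The stacks are independent of the start and of the coins with which users decide to leave. This does not change the law of the process. A \emph{counter} is a vector $u\in\nat^V$. Let $A(u)_w$ be the number of entries equal to $w$ among the first $u_v$ entries of the stack of $v$, summed over all $v$. If $x$ is the initial profile and $u_v$ users have left each $v$, then the current profile is
\[
\ell(u)=x+A(u)-u .
\]
We use this formula for all counters, including those that no run produces. The map $A$ is monotone, and the entries of $\ell(u)$ always sum to $m$.

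For $y\in\mathbb Z^V$, call $u$ \emph{tight for $y$} if $\ell(u)\le y$, with equality at every $v$ that has $u_v>0$. If $\sum_vy_v=m$, this just means $\ell(u)=y$. Our first lemma says that there are few tight counters.

\begin{lem}\label{lem:count}
Fix $x$, $y$, a nonempty set $Z\subseteq V$ and values $(a_v)_{v\in Z}$. Let $\mathcal U$ be the set of counters that are tight for $y$ and agree with $a$ on $Z$. Then
\[
\Ex{|\mathcal U|}\le e^{\kappa(G)n}\cdot\Pro{\mathcal U\ne\emptyset}.
\]
\end{lem}

\begin{proof}
Let $u,u'\in\mathcal U$, and let $u''$ be their coordinatewise minimum. Each $u''_v$ equals $u_v$ or $u'_v$, so the monotonicity of $A$ gives $\ell(u'')\le y$. If $u''_v=u_v$, then $\ell(u'')_v\le\ell(u)_v$. Otherwise $u_v>0$, and $\ell(u'')_v\le y_v=\ell(u)_v$. Both vectors sum to $m$, so $\ell(u'')=\ell(u)$ and $u''\in\mathcal U$. Consequently, if $\mathcal U$ is nonempty, it has a least element $u^0$, and $\ell$ is constant on $\mathcal U$.

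For a fixed counter $h$, the event $u^0=h$ is determined by the first $h_v$ entries of each stack $v$. Conditioned on it, the remaining entries form fresh stacks; let $A'$ be their arrival map. Fix $r\in Z$. Every element of $\mathcal U$ has the form $h+g$, where $g$ is a counter with $g_r=0$ and $A'(g)=g$. So the conditional expectation of $|\mathcal U|$ is at most
\[
\sum_{g:\,g_r=0}\Pro{A(g)=g}
=\sum_{g:\,g_r=0}\Big[\prod_{v\ne r}X_v^{g_v}\Big]\prod_{v\ne r}\Big(\sum_{w\ne r}P_{v,w}X_w\Big)^{g_v},
\]
where the bracket extracts a coefficient. Let $P_r$ be $P$ without row and column $r$. MacMahon's master theorem~\cite{MacMahon} states that this sum, with the term $g$ weighted by $\theta^{\sum_vg_v}$, is the power series of $1/\det(\mathrm{Id}-\theta P_r)$. As $G$ is connected, $P_r$ has spectral radius less than $1$, and we may put $\theta=1$. By the matrix-tree theorem,
\[
\frac1{\det(\mathrm{Id}-P_r)}=\frac{\prod_{v\ne r}d(v)}{\mathsf{ST}(G)}\le e^{\kappa(G)n}. \qedhere
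\]
\end{proof}

The second lemma deals with resources that only a few users have left.

\begin{lem}\label{lem:small}
Let the users start as in Theorem~\ref{thm:lower}, let all thresholds be at least $T$, and let $s\le n/2$. Fix $y\in\mathbb Z^V$ with $y\le\vT$ and $\sum_vy_v=m$, a nonempty set $Z$, and values $0\le a_v<K$ for $v\in Z$. The probability that some counter $u$ agrees with $a$ on $Z$ and satisfies $\ell(u)=y$ is at most
\[
3\sqrt m\cdot T^{-|Z|/2}\cdot T^{(K+1)n/T}.
\]
\end{lem}

\begin{proof}
For $v\notin Z$ put $a_v=\max\{-y_v,0\}$. We run an auxiliary experiment on the same stacks. First, every resource $v$ sends out $a_v$ \emph{extra} walkers along the first entries of its stack. Then the extra walkers, followed by the $m$ users from their starting positions, walk one at a time. A walker stops as soon as it is in $Z$, or on a resource $v\notin Z$ where fewer than $y_v+a_v$ walkers have stopped. Let $h$ be the final counter. By construction, $h$ agrees with $a$ on $Z$, and $\ell(h)\le y$ outside $Z$.

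Suppose that a counter $u$ as in the lemma exists. Then $a\le u$, since $y_v=\ell(u)_v\ge-u_v$. We claim that $h\le u$. Otherwise, consider the first moment at which a walker is about to read entry $u_v+1$ of some stack $v$. Then $v\notin Z$. At that moment, $u_v-a_v$ walkers have passed through $v$, another $y_v+a_v$ have stopped there, and one more is present. But at most $x_v+A(u)_v=y_v+u_v$ walkers have started or arrived at $v$, a contradiction. So $h\le u$, which gives $\ell(h)\le y$ on $Z$ as well, and therefore $\ell(h)=y$.

It remains to bound the probability that $\ell(h)=y$. Condition on the extra walkers, and let $j_v$ of them stop at $v\in Z$. Then exactly $n_v=y_v+a_v-j_v$ users must stop at each $v\in Z$. There are at most $Kn+s$ extra walkers, so
\[
\sum_{v\in Z}(T_v-y_v+j_v)\le Kn+2s\le(K+1)n .
\]
Hence $n_v\ge T/2$ for all but at most $2(K+1)n/T$ resources in $Z$.

Now release independent users at the times of a rate-one Poisson process on $[0,m]$. With probability at least $1/(3\sqrt m)$, exactly $m$ are released, and we recover the experiment above. The distribution of the place where a user stops depends only on the current numbers of stopped walkers outside $Z$. Users that stop in $Z$ do not change these numbers. So, given the whole evolution of these numbers in time, the counts of users stopping at the resources of $Z$ are independent Poisson variables. Any Poisson variable takes a prescribed value $n_v\ge T/2$ with probability at most $(2\pi n_v)^{-1/2}\le T^{-1/2}$. Multiplying these bounds proves the lemma.
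\end{proof}

The third lemma is a robust form of the renewal theorem. Given $\alpha$ and $T$, a \emph{small step} has a distribution $\Bin(g,p)$ with $p\le T^{-1/2}$ and $|gp-\alpha|\le p$. A \emph{large step} has a binomial distribution with variance at least $\alpha\sqrt T/2$. A \emph{controller} starts at position $0$. It repeatedly chooses one of these distributions, knowing the past, and advances by a fresh sample from it. The proof is in the Appendix.

\begin{lem}\label{lem:steps}
For all $0<\alpha\le1$ and $\zeta>0$ there is an integer $K\ge1$ such that the following holds for all sufficiently large $T$. For every controller, every $j\ge K$ and every $k\ge0$, the probability that a step of length greater than $k$ ends at position $j$ is at most $\nu_k+\zeta$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $z\in(0,1)$ and then $\zeta>0$ so that
\begin{equation}\label{eq:choice}
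e^{\zeta}\,z^{-\varepsilon}\left(\hat\nu(z)+\frac{2\zeta}{1-z}\right)\le e^{-I}.
\end{equation}
Take $K$ from Lemma~\ref{lem:steps}. Let $T$ be large enough for that lemma, and such that $K/\sqrt T\le\zeta$ and $T^{(K+1)/T}\le e^\zeta$.

\emph{Splitting rounds into steps.} Consider a round in which $v$ is overloaded, and let $p=\alpha\Phi_v/x_v$. If $\Phi_v\le\sqrt T$, split the users on $v$ into $\Phi_v$ groups of size $\lfloor x_v/\Phi_v\rfloor$ or $\lceil x_v/\Phi_v\rceil$. The number of departures from each group is then a small step. If $\Phi_v>\sqrt T$, treat all users on $v$ as one group. Its number of departures is a large step, because the variance is
\[
\alpha\Phi_v(1-p)\ge\frac{\alpha\Phi_vT_v}{\Phi_v+T_v}\ge\frac{\alpha\sqrt T}2 .
\]
We reveal the groups one after another, so that the number of users that have left $v$ advances by small and large steps. Let $S_v$ be the set of values that this number takes between steps, including $0$ and its final value.

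\emph{A minimal balanced counter.} Suppose that $\tau\le t$. The counter at time $\tau$ has entries at most $mt$, lies in $\prod_vS_v$, and satisfies $\ell\le\vT$. Let $u$ be a coordinatewise minimal counter with these three properties; it need not occur in the run. Put $k=\vT-\ell(u)$. Then $k\ge0$ and $\sum_vk_v=s$.

Lowering $u_v$ by $i$ raises $\ell(u)_v$ by $i$ and raises no other entry of $\ell(u)$. By minimality, $S_v$ contains none of $u_v-1,\dots,u_v-k_v$. So, whenever $u_v>0$, the following event occurs:
\[
\mathcal A_v(u_v,k_v):\quad\text{a step of length greater than $k_v$ at resource $v$ ends at $u_v$.}
\]

\emph{The probability of a fixed pair $(u,k)$.} Fix $u$ and $k$, and let $Z=\{v:u_v<K\}$. Condition on the start and on all stacks, which determines whether $\ell(u)=\vT-k$. Under this conditioning, each step is still a fresh sample from a distribution determined by the earlier steps.

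For $v\notin Z$ define a process $W_v$ as follows. It equals $1$ once $\mathcal A_v(u_v,k_v)$ has occurred. Otherwise it is the supremum, over controllers started at the current position of $v$, of the probability of that event. Revealing a step at $v$ does not increase $W_v$ in expectation, and it leaves the other processes unchanged. Hence $\prod_{v\notin Z}W_v$ is a nonnegative supermartingale. By Lemma~\ref{lem:steps}, the conditional probability that $\mathcal A_v(u_v,k_v)$ occurs for all $v\notin Z$ is at most $\prod_{v\notin Z}(\nu_{k_v}+\zeta)$.

\emph{Summing over all pairs.} Let $M(k,Z)$ be the expected number of counters $u$ with entries at most $mt$ such that $\ell(u)=\vT-k$ and $\{v:u_v<K\}=Z$. We have shown that
\[
\Pro{\tau\le t}\le\sum_{k}\sum_{Z\subseteq V}M(k,Z)\prod_{v\notin Z}(\nu_{k_v}+\zeta),
\]
where $k$ ranges over the vectors in $\nat^V$ with sum $s$.

If $Z=\emptyset$, fix one resource $r$ and apply Lemma~\ref{lem:count} to each of the at most $mt$ possible values of $u_r$. If $Z\ne\emptyset$, apply Lemma~\ref{lem:count} conditionally on the start, and then Lemma~\ref{lem:small}, to each of the $K^{|Z|}$ possible restrictions of $u$ to $Z$. In both cases,
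\[
M(k,Z)\le3mt\cdot e^{(\kappa(G)+\zeta)n}\,\zeta^{|Z|}.
\]
We sum over $Z$, and then use $1\le z^{-\varepsilon n}\prod_vz^{k_v}$ to drop the constraint on $k$. This gives
\[
\Pro{\tau\le t}\le3mt\,e^{(\kappa(G)+\zeta)n}\sum_k\prod_v(\nu_{k_v}+2\zeta)
\le3mt\,e^{(\kappa(G)+\zeta)n}z^{-\varepsilon n}\left(\hat\nu(z)+\frac{2\zeta}{1-z}\right)^{n}.
\]
The theorem follows from~\eqref{eq:choice}.
\end{proof}

\section{Migration with Unit Thresholds}
\label{sec:unit}

Two processes from the probability literature are blind protocols with $T_v=1$. In the \emph{dispersion process}, all users of an overloaded resource leave. In the \emph{stochastic sandpile}, exactly two users leave each overloaded resource in each round.

\begin{thm}\label{thm:sandpile}
Let $G$ be any connected graph.
\begin{enumerate}
\item[(a)] If $m\le n/2$, both processes satisfy $\Ex\tau\le16m^2\,\hit(G)$ from every start.
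\item[(b)] If $m\ge(1/2+\gamma)n$ with $\gamma>0$, there is a start from which the stochastic sandpile satisfies
\[
\Ex\tau\ge\frac{e^{(2\gamma^2-\kappa(G))n}}{8(n+1)}-1 .
\]
\end{enumerate}
\end{thm}

By Lemma~\ref{lem:kostochka}, the worst-case time of the sandpile becomes exponential between the densities $1/2$ and $1/2+\Oh{(\ln\delta)/\sqrt\delta}$. On large two-dimensional tori, this happens between $1/2$ and $5/6$. For the dispersion process, part (a) and the lower bound of~\cite{CMRRS} show that no graph becomes exponentially slow at a lower density than the complete graph does.

\begin{proof}
In both processes, $N_v>0$ implies $x_v-(N_v+1)/2\ge1/2$. So Theorem~\ref{thm:capacity} applies with $c_v=1/2$ and $\sigma\ge1$. Every round before $\tau$ contains a move, which proves (a).

For (b), let $M$ be the maximum of $\Ex\tau$ over all starts. We may assume that $M$ is finite. Fix any start, and give every resource an independent fair bit $b_v$. We modify the sandpile by adding \emph{kicks}. A resource with $b_v=1$ that holds a user and has not yet been kicked sends a single user to a random neighbor. All possible kicks are carried out at the beginning and after every round. The process ends when it is balanced and no kick is possible.

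There are at most $n$ kicks, and between them the process is an ordinary sandpile. The expected number of rounds is therefore at most $(n+1)M$. With probability at least $1/2$, the process ends within $t=\lfloor2(n+1)M\rfloor$ rounds.

Generate all moves from the stacks of Section~\ref{sec:lower}. Suppose that the process ends within $t$ rounds with counter $u$, whose entries are then at most $2t+1$. Define $y\in\{0,1\}^V$ by
\[
y_v=\ell(u)_v\quad\text{if }u_v>0,\qquad y_v=1-b_v\quad\text{if }u_v=0 .
\]
A resource with $u_v=0$ and $b_v=1$ is empty. Hence $u$ is tight for $y$, and $\sum_vy_v\ge m$. Moreover, the pair $(u,y)$ determines all bits: $b_v$ is the parity of $u_v$ if $u_v>0$, and it is $1-y_v$ otherwise.

The bits are independent of the stacks, so they take the values prescribed by a fixed pair with probability $2^{-n}$. For each $y$, apply Lemma~\ref{lem:count} to the $2t+2$ possible values of one fixed entry of $u$. With Hoeffding's inequality we obtain
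\[
\frac12\le(2t+2)\,e^{\kappa(G)n}\,\Pro{\Bin(n,1/2)\ge m}\le\big(4(n+1)M+2\big)\,e^{(\kappa(G)-2\gamma^2)n},
\]
and (b) follows.
\end{proof}

\section{Conclusion}

Users who migrate independently at rate $\alpha$ give up $\alpha/2$ places per resource. This much slack suffices for exact balance on every network. With large thresholds and large degrees, no topology can do with a smaller constant.

Our lower bound says nothing when $\kappa(G)$ exceeds the rate $I_\alpha$. This is the case on the cycle, and on tori of fixed dimension when $\alpha$ is small. We have not determined the critical slack for such graphs, or for small thresholds. In the fast regime, we do not know whether the additive terms in Theorems~\ref{thm:hit} and~\ref{thm:gap} can be reduced. For private thresholds we bound the number of moves per user, and a bound on the number of rounds that is polylogarithmic in $m$ remains open.

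\appendix
\section{Appendix}
\subsection{Deferred Proofs of Technical Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Let $\tau_1$ be the minimum of $\tau$ and the first time at which $F_t\le B$. By induction, $\Ex{F_t\one_{\{\tau_1>t\}}}\le(1-\beta)^tF_0$. Hence $\Pro{\tau_1>t}\le\min\{1,(1-\beta)^tF_0/B\}$. Summing over $t$ gives $\Ex{\tau_1}\le1+(1+\ln\max\{1,F_0/B\})/\beta$.

If $\tau_1<\tau$, then $F_{\tau_1}\le B$, and $F_t+a(t-\tau_1)$ is a supermartingale from time $\tau_1$ until time $\tau$. Since $F_t\ge0$, we get $\Ex{\tau-\tau_1}\le B/a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steps}]
A step of length zero changes nothing, so we may condition all small steps to be positive. Let $q$ be the distribution of $\Poi(\alpha)$ conditioned to be positive. As $T\to\infty$, the conditioned small steps converge to $q$ in total variation, uniformly over the allowed parameters. Moreover, $\Pro{\Bin(g,p)\ge i}\le(gp)^i/i!$. So, for large $T$, a conditioned small step has length at least $i$ with probability at most $C_\alpha2^i/i!$.

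Let $r(i)$ be the probability that a walk from $0$ with independent $q$-distributed steps visits $i$. By the renewal theorem, $r(i)\to(1-e^{-\alpha})/\alpha$. The probability that this walk has a step of length greater than $k$ ending at $l$ is $\sum_{i>k}q_i\,r(l-i)$. It converges to $\nu_k$ as $l\to\infty$, uniformly in $k$. We choose $K$ so that
\begin{equation}\label{eq:K}
\sum_{i>k}q_i\,r(l-i)\le\nu_k+\frac\zeta4\quad\text{for all $k\ge0$ and $l\ge K/2$,}\qquad\text{and}\qquad
\sum_{i>K/2}\frac{C_\alpha2^i}{i!}\le\frac\zeta4 .
\end{equation}
We now exclude two events.

\emph{A large step ends in $[j-K,j]$.} Fix an integer $J\ge16(K+1)/\zeta$. If $T$ is large, every large step $N$ satisfies
\[
\Pro{N\le2J}\le\frac12\qquad\text{and}\qquad\Pro{N=i}\le\frac2J\Pro{|N-i|\le J}\quad\text{for all }i .
\]
The first inequality holds because the largest point probability of a binomial distribution tends to zero as its variance grows. The second follows from unimodality if $i$ is at distance at least $J$ from the mode. For the other values of $i$, it holds because the ratios of point probabilities within distance $2J$ of the mode tend to $1$ as the variance grows.

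Fix a position $w$. Once a large step has ended in $[w-J,w+J]$, each later large step ends beyond this interval with probability at least $1/2$. So at most two large steps end in the interval in expectation, and at most $4/J$ end at $w$. Summing over $w\in[j-K,j]$ bounds the probability of our event by $\zeta/4$.

\emph{A small step leads from below $j-K$ to above $j-K/2$.} Each position is the start of at most one small step. From position $j-K-i$, such a step must have length greater than $K/2+i$. By~\eqref{eq:K}, this event has probability at most $\zeta/4$.

Suppose that neither event occurs and that a step ends at $j$. Then the first position that is at least $j-K$ lies in $[j-K,j-K/2]$, and from there $j$ is reached by at most $K$ steps, all of them small. Couple the first $K$ small steps after that position with independent samples from $q$. For large $T$, the coupling fails with probability at most $\zeta/4$. By~\eqref{eq:K}, the coupled walk has a step of length greater than $k$ ending at $j$ with probability at most $\nu_k+\zeta/4$. Adding the four bounds gives $\nu_k+\zeta$.
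\end{proof}

\end{document}
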